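\documentclass[letterpaper,12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\TeV}{\ensuremath{~\mathrm{TeV}}}
\newcommand{\HT}{\ensuremath{H_\mathrm{T}}}
\newcommand{\pT}{\ensuremath{p_\mathrm{T}}}
\newcommand{\MD}{\ensuremath{M_D}}
\newcommand{\sumpT}{\ensuremath{\sum p_\mathrm{T}}}
\newcommand{\Arot}{A_\mathrm{rot}}
\newcommand{\Aiso}{A_\mathrm{iso}}
\newtheorem{result}{Result}

\begin{document}

\begin{center}
\LARGE\bfseries
Limits in mass on non-perturbative low-scale gravity states without a
decay model
\end{center}

\begin{center}
\small Claude. Autonomous unpublished manuscript
\end{center}

\begin{quotation} \noindent
\textbf{Abstract\ }
The LHC experiments have searched for black holes and string balls since
2010.
Their model-independent limits are given in the scalar sum of transverse
momenta, \sumpT, and turning them into limits in the mass $M$ has
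required a model of the decay.
I show how to make this conversion for all decays at once.
For a rotating state decaying to visible massless particles, the lowest
possible acceptance of the cut $\sumpT > S$ is exactly $1-2\beta/\pi$,
where $\beta+\cot\beta = M/S$.
A limit therefore exists if and only if $M > \pi S/2$.
For a non-rotating state the threshold is $4S/\pi$, and at least half of
the events pass once $M \ge 1.374\,S$.
For a quantum state of any spin formed from two partons, the mean of
\sumpT{} is at least $3\pi M/16$, and this constant is optimal.
I apply the bounds to published 13\TeV{} data.
\end{quotation}

\tableofcontents

\section{Introduction}

If the fundamental scale of gravity \MD{} is a few TeV~\cite{ADD,RS}, the
Large Hadron Collider (LHC) could produce black holes~\cite{GT,DL}, string
balls~\cite{DE} or non-thermal black holes~\cite{MR}.
Gingrich~\cite{Gingrich} reviewed the searches in 2015.
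He concluded that the mass limits on thermal states use models outside
their range of validity.
The alternative, a limit on the visible cross section above a cut in
\sumpT, cannot be compared with a theory that predicts a cross section as
a function of mass.
He left open the problem of obtaining a rigorous limit in mass without a
model.

The problem has since become more acute.
CMS now excludes black holes below 8.4--11.4\TeV{} and string balls below
9.0--10.7\TeV~\cite{CMS26}, and ATLAS excludes non-thermal black holes
up to 9.4\TeV~\cite{ATLAS26}.
Each of these numbers assumes a particular decay, and the
model-independent limits of Ref.~\cite{CMS26} are still based on \sumpT.
Meanwhile, mono-jet data require $\MD > 5.9\TeV$ for six extra
dimensions~\cite{monojet}.
The validity condition $M > 5\MD$, which gave 16\TeV{} in
Ref.~\cite{Gingrich}, now gives 29.5\TeV.
Hawking evaporation cannot be trusted for any state that the LHC can make.

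In this paper I solve the kinematic part of the problem by bounding the
acceptance of a \sumpT{} cut from below, over all multiplicities, spectra
and angular correlations.
For rotating states the bound is the exact answer.
Earlier general results on transverse variables bound the mass from below
event by event~\cite{Barr}, which does not constrain an acceptance.
Simplified limits on resonances~\cite{Chivukula} leave the acceptance to be
supplied case by case.
I know of no previous derivation of the three results given below.

\section{Non-perturbative gravity states and their decays}

Consider a state of mass $M$ moving along the beam.
Let $\vec p_i$ be the rest-frame momenta of the decay products that are to
be counted.
They may be selected by any rule that does not depend on the orientation
of the event, and their momenta need not balance.
Put $Q = \sum_i |\vec p_i|$, so that $Q = M$ when all the products are
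massless and counted.
Let $\mu$ be the probability measure on the unit sphere that gives weight
$|\vec p_i|/Q$ to the direction of $\vec p_i$.
I call $\mu$ the flow.
If $\vec b$ is the unit vector along the beam, invariance under
longitudinal boosts gives
\begin{equation}
\sumpT = Q f(\vec b), \qquad
f(\vec b) = \int |\vec u\times\vec b|\; d\mu(\vec u).
\label{eq:f}
\end{equation}
The cut $\sumpT > S$ is the condition $f > x$, with $x = S/Q$.

For every probability measure $\mu$, the function $f$ is even,
1-Lipschitz and between 0 and 1 on the sphere.
Equation~(\ref{eq:f}) extends it to a seminorm on $\mathbb{R}^3$.
Its average over the sphere is the average of $\sin\theta$, which is
$\pi/4$.
Throughout, $d\vec b$ is the uniform measure of total mass one.

I hold the decay fixed and regard $\vec b$ as random.
The only physical input is the distribution of $\vec b$, for which I
consider three cases.

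\emph{Rotating states.}
A collision at non-zero impact parameter gives an angular momentum
perpendicular to the beam.
If the decay depends only on the mass, charges and angular momentum vector
of the state, its distribution is invariant under rotations about that
vector.
Averaging over these rotations makes $\vec b$ uniform on a great circle.
This picture is familiar from the theory of the compound
nucleus~\cite{Ericson}.

\emph{Non-rotating states.}
The distribution of decays is invariant under all rotations, so $\vec b$
is uniform on the sphere.
Individual events need not be spherical.
This is a special case of the previous one.

\emph{Quantum states.}
A state of spin $J$ formed from two collinear partons has spin projection
$\lambda$ along the beam, with $|\lambda| \le 2$.
By rotational invariance, the amplitude for a given final configuration is
a linear combination of the Wigner functions $D^J_{m\lambda}$ of its
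orientation~\cite{JW}.
After summing over final spins, $\vec b$ has the density
\begin{equation}
\rho_\lambda(\vec b) = (2J+1)\,
\mathrm{tr}\big[\tau\,\Pi_\lambda(\vec b)\big].
\label{eq:rho}
\end{equation}
Here $\Pi_\lambda(\vec b)$ projects onto $\vec J\cdot\vec b = \lambda$,
and $\tau$ is a density matrix that depends on the configuration.
I allow $\tau$ to be arbitrary.
Incoherent mixtures of different $J$ and $\lambda$ are covered by
averaging.

\section{Limits in mass on non-perturbative gravity states}

Suppose that $P(f > x) \ge A(x)$ for every decay, where $A$ is
non-increasing.
Let $B$ be the fraction of decays with $Q \ge \xi M$, for some chosen
$\xi$.
Let $\varepsilon$ be the probability that such a decay is selected, given
that it has $\sumpT > S$.
The states with $M \ge M_0$ contribute at least
$\sigma(M \ge M_0)\,B\,\varepsilon\,A(S/\xi M_0)$ to the visible cross
section.
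An upper limit $\sigma_{95}(S)$ on the visible cross section thus implies
\begin{equation}
\sigma(M \ge M_0)\, B\, \varepsilon \;\le\;
\frac{\sigma_{95}(S)}{A(S/\xi M_0)}
\label{eq:convert}
\end{equation}
for any mass spectrum.
This holds whenever the experimental limit does, so it has at least the
same confidence level (CL).
It remains to find $A$.

\subsection{Rotating black holes and string balls}

The function $\beta+\cot\beta$ decreases from infinity to $\pi/2$ on
$0 < \beta \le \pi/2$.
For $0 < x < 2/\pi$ define
\begin{equation}
\Arot(x) = 1-\frac{2\beta}{\pi}, \qquad \beta+\cot\beta = \frac{1}{x},
\label{eq:Arot}
\end{equation}
and set $\Arot(x) = 0$ for $x \ge 2/\pi$.
This function is continuous.

\begin{result}
For a rotating state, the infimum of $P(f > x)$ over all decays is
$\Arot(x)$.
It is approached by momentum-conserving decays into finitely many massless
particles.
\end{result}

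Let $h(\phi) = f(\vec b(\phi))$ on the great circle.
It has period $\pi$.
If $\vec u$ has azimuth $\psi$ about the spin axis, then
$|\vec u\times\vec b(\phi)| \ge |\sin(\phi-\psi)|$.
As in Cauchy's perimeter formula, it follows that
\begin{equation}
\int_0^\pi h\, d\phi \ge 2 .
\label{eq:cauchy}
\end{equation}

Let $a = P(h > x)$.
We may assume $a < 1$.
Modulo $\pi$, the set where $h > x$ is a countable union of open arcs,
with $h = x$ at their ends.
Their half-lengths $\alpha_j$ add up to $\alpha = \pi a/2 < \pi/2$.
On the arc centred at $\phi_j$,
\[
\vec b(\phi_j+t) =
\frac{\sin(\alpha_j-t)\,\vec b(\phi_j-\alpha_j)
     +\sin(\alpha_j+t)\,\vec b(\phi_j+\alpha_j)}{\sin 2\alpha_j}.
\]
Both coefficients are non-negative and $f$ is a seminorm, so
$h(\phi_j+t) \le x\cos t/\cos\alpha_j$.
The integral of $h$ over this arc is therefore at most $2x\tan\alpha_j$.
Outside the arcs $h \le x$.
The function $\tan t-t$ is convex on $[0,\pi/2)$ and vanishes at zero, so
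it is superadditive.
With Eq.~(\ref{eq:cauchy}),
\[
2 \le \pi x+2x\sum_j(\tan\alpha_j-\alpha_j)
  \le \pi x+2x(\tan\alpha-\alpha).
\]
Writing $\beta' = \pi/2-\alpha$, this says $1/x \le \beta'+\cot\beta'$.
For $x < 2/\pi$ we get $\beta' \le \beta$, and hence $a \ge \Arot(x)$.
The argument applies to any probability measure $\mu$.

To reach the bound, take a flow in the plane perpendicular to the spin.
Give it the density $x/2$ on $|\psi| \le \beta$, and add a point weight
$(x/2)\cot\beta$ at each of $\psi = \pm\beta$.
The total weight is $x(\beta+\cot\beta) = 1$.
For $|\phi| \le \beta$,
\[
h(\phi) = \frac{x}{2}\big[2-\cos(\beta-\phi)-\cos(\beta+\phi)\big]
+\frac{x}{2}\cot\beta\,\big[\sin(\beta-\phi)+\sin(\beta+\phi)\big] = x .
\]
A fraction $2\beta/\pi$ of the orientations therefore fails the cut.
Sharing each weight equally between opposite directions conserves momentum
and leaves $f$ unchanged.

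For a finite decay, build this flow for some $x' < \min(x,2/\pi)$ and
discretise it finely enough that $h < x$ on the same arc.
Then $P(h \ge x) \le \Arot(x')$.
Letting $x'$ increase to $\min(x,2/\pi)$ completes the proof.

The decay that hides best consists of four coplanar jets, joined in pairs
by uniform sheets of softer particles.
In geometrical terms its $h$ is the support function of a disc with two
opposite caps, a classical extremal figure of convex geometry~\cite{BF}.
The usual benchmarks are not conservative.
At $x = 0.56$ the worst acceptance is 0.50, whereas an equatorial two-body
decay gives 0.62 and a spherical decay gives 1.

\subsection{Non-rotating states}

Let $x_0 = (2\pi+1)/10 = 0.728\ldots$, and set $\Aiso(x) = 1/2$ for
$x \le x_0$.
For $x_0 \le x < \pi/4$, let $\Aiso(x)$ be the root in $(0,1/2]$ of
\begin{equation}
\frac{A^2}{1-A} = \frac{\pi-4x}{2x-1}.
\label{eq:Aiso}
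\end{equation}

\begin{result}
For a non-rotating state and $x < \pi/4$, every decay has
$P(f > x) \ge \Aiso(x)$.
For $x > \pi/4$ there are decays with $P(f > x) = 0$.
\end{result}

The second statement follows by discretising the uniform flow, for which
$f = \pi/4$ everywhere.
For the first it is enough to treat $x_0 \le x < \pi/4$, and we may assume
$a = P(f > x) \le 1/2$.
I use the symmetrisation method of P\'olya and Szeg\H{o}~\cite{PS}.

The Laplacian on the sphere gives
\begin{equation}
\Delta\sin\theta = \frac{1}{\sin\theta}-2\sin\theta .
\label{eq:lap}
\end{equation}
There are no delta functions at the poles, because the flux
$2\pi\sin\theta\cos\theta$ vanishes there.
Summing over particles gives $\Delta f \ge 1-2f$ in the weak sense.
Multiply by $v = \max(f-x,0)$ and integrate by parts to obtain
\begin{equation}
q(v) \equiv \int\big(|\nabla v|^2-2v^2\big)\, d\vec b \le (2x-1)\,I,
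\qquad I \equiv \int v\, d\vec b \ge \frac{\pi}{4}-x > 0 .
\label{eq:q}
\end{equation}

Among antipodally symmetric sets covering a given fraction of the sphere,
at most one half, a pair of opposite caps has the least perimeter.
This is the isoperimetric inequality of the round projective
plane~\cite{HHM}.
All the sets $\{v > t\}$ with $t \ge 0$ are of this kind.
Let $v^*$ be the rearrangement of $v$ that replaces each of them by a pair
of polar caps of the same total area.
Rearrangement preserves $\int v$ and $\int v^2$.
By the P\'olya--Szeg\H{o} principle, it does not increase
$\int|\nabla v|^2$.
Thus $q(v^*) \le (2x-1)I$, and $v^*$ vanishes outside the caps
$|\cos\theta| > 1-a$.

The form $q$ is non-negative on functions that vanish outside these caps,
since the lowest Dirichlet eigenvalue of a hemisphere is 2.
Let $\chi = |\cos\theta|/(1-a)-1$ on the caps and $\chi = 0$ elsewhere.
On the caps $-\Delta\chi-2\chi = 2$.
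For the bilinear form associated with $q$, this gives
\[
q(v^*,\chi) = 2I, \qquad
q(\chi) = 2\int\chi\, d\vec b = \frac{a^2}{1-a}.
\]
The Cauchy--Schwarz inequality now yields
$4I^2 \le (2x-1)\,I\,a^2/(1-a)$.
Using the lower bound on $I$ in Eq.~(\ref{eq:q}), we find
$a^2/(1-a) \ge (\pi-4x)/(2x-1)$.
This proves Result~2.

At $x = x_0$ a two-body decay has acceptance $\sqrt{1-x_0^2} = 0.69$, so
the bound is within a factor of 1.4 of the best possible one there.
For $x < 0.56$, Result~1 is stronger and may be used instead.

\subsection{Non-thermal black holes of any spin}

Close to the Planck scale, spin cannot be treated classically.
Let $A_J(x)$ be the infimum of $P(f > x)$ in the density~(\ref{eq:rho}),
over all decays, all $\tau$ and all $|\lambda| \le 2$.

\begin{result}
\emph{(a)} For every spin $J$, every $|\lambda| \le 2$ and every decay,
\begin{equation}
\Big\langle \sumpT \Big\rangle \ge \frac{3\pi}{16}\, Q ,
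\label{eq:mean}
\end{equation}
and the constant cannot be increased.
For $x < 3\pi/16$ it follows that
\begin{equation}
A_J(x) \ge \frac{3\pi/16-x}{1-x}.
\label{eq:Aq}
\end{equation}
\emph{(b)} $A_J(x) > 0$ for every $J$ and $x < \pi/4$, and
$A_J(x) \to \Arot(x)$ as $J \to \infty$.
Hence $\inf_J A_J(x) > 0$ if and only if $x < 2/\pi$.
\end{result}

\subsubsection{The mean transverse momentum}

Since $f \le 1$, we have $\langle f\rangle \le x+(1-x)P(f > x)$, so
Eq.~(\ref{eq:Aq}) follows from Eq.~(\ref{eq:mean}).
By Eq.~(\ref{eq:f}), it is enough to bound the mean of
$|\vec u\times\vec b|$ for one fixed $\vec u$.
This mean is the expectation, in the state $\tau$, of the operator
$(2J+1)\int|\vec u\times\vec b|\,\Pi_\lambda(\vec b)\,d\vec b$.
The operator commutes with rotations about $\vec u$, so its eigenvalues
are
\begin{equation}
\kappa^J_{m\lambda} = \big(J+\tfrac12\big)\int_0^\pi
\big|d^J_{m\lambda}(\theta)\big|^2\sin^2\theta\; d\theta .
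\end{equation}
They are at most 1, and the substitution $\theta \to \pi-\theta$ shows
that they are even in $\lambda$.
I show in three steps that $\kappa^J_{m\lambda} \ge 3\pi/16$ for
$|\lambda| \le 2$.

\emph{Step 1: $m = \lambda = 0$.}
The Legendre polynomials have the expansion
\[
P_J(\cos\theta) = \sum_{k=0}^J c_k\, e^{i(J-2k)\theta}, \qquad
c_k = g_k\, g_{J-k}, \qquad g_k = 4^{-k}\binom{2k}{k}.
\]
Multiply by $\sin\theta$ and apply Parseval's identity.
With $c_{-1} = c_{J+1} = 0$,
\[
\kappa^J_{00} = \frac{\pi}{8}(2J+1)\sum_{k=0}^{J+1}(c_k-c_{k-1})^2 .
\]
For $J = 0,1,2,3$ the values are $\pi/4$, $3\pi/16$, $25\pi/128$ and
$203\pi/1024$, of which $3\pi/16$ is the least.
For $J \ge 4$, keep only the terms $k = 0,1,J,J+1$.
We have $c_0 = g_J$ and $c_0-c_1 = g_J(J-1)/(2J-1)$.
By Wallis's product, $(2J+1)g_J^2$ decreases to $2/\pi$.
Therefore
\[
\kappa^J_{00} \ge
\frac12\left[1+\Big(\frac{J-1}{2J-1}\Big)^2\right]
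\ge \frac{29}{49} > \frac{3\pi}{16}.
\]

\emph{Step 2: $\lambda = 0$ or $1/2$, and any $m$.}
The number $\kappa^J_{m0}$ is the expectation of $\sin\theta$ in the
spherical harmonic $Y_{Jm}$.
At fixed $m$, the non-zero matrix elements of $\cos\theta$ connect $l-1$
with $l$ for $l > |m|$, and equal $\sqrt{(l^2-m^2)/(4l^2-1)}$.
They are positive and largest at $m = 0$.
The same is then true of $\langle\cos^{2k}\theta\rangle$, which is a sum
of products of them.
In the uniformly convergent series for $\sin\theta$ in powers of
$\cos^2\theta$, every coefficient after the first is negative.
Hence $\kappa^J_{m0} \ge \kappa^J_{00}$.

For half-integer $J$, put $l = J-1/2$.
Writing the norm of a spinor spherical harmonic in the helicity basis and
in a fixed spin basis gives the standard identity
\[
\frac{2J+1}{8\pi}\Big(|d^J_{m,1/2}|^2+|d^J_{m,-1/2}|^2\Big)
= \frac{J+m}{2J}\,|Y_{l,m-1/2}|^2+\frac{J-m}{2J}\,|Y_{l,m+1/2}|^2 .
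\]
Thus $\kappa^J_{m,1/2}$ is a convex combination of
$\kappa^l_{m\mp1/2,0}$, and obeys the same bound.

\emph{Step 3: $\lambda = 1$, $3/2$ and $2$.}
Put $\Lambda_\lambda = J(J+1)-\lambda(\lambda+1)$.
The Laplacian in $\vec b$ acts on $\Pi_\lambda(\vec b)$ as
$-\sum_i[J_i,[J_i,\,\cdot\,]]$.
Evaluating this with ladder operators gives
\[
\Delta\Pi_\lambda = \Lambda_\lambda(\Pi_{\lambda+1}-\Pi_\lambda)
-\Lambda_{\lambda-1}(\Pi_\lambda-\Pi_{\lambda-1}).
\]
Take the diagonal element labelled by $m$, multiply by
$(2J+1)\sin\theta$ and integrate by parts.
Equation~(\ref{eq:lap}) implies $\Delta\sin\theta \ge 2-3\sin\theta$.
In terms of $z_\lambda = \kappa^J_{m\lambda}-2/3$, we obtain
\begin{equation}
\Lambda_\lambda(z_{\lambda+1}-z_\lambda)
-\Lambda_{\lambda-1}(z_\lambda-z_{\lambda-1}) \ge -3z_\lambda .
\label{eq:rec}
\end{equation}
We need $z_\lambda \ge -\delta$, where $\delta = 2/3-3\pi/16 > 1/16$.
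This is already known for $\lambda = 0$ and $1/2$.
At those two values, Eq.~(\ref{eq:rec}) and $z_{-\lambda} = z_\lambda$
give
\[
z_1 \ge \Big(1-\frac{3}{2\Lambda_0}\Big)z_0, \qquad
z_{3/2} \ge \Big(1-\frac{3}{\Lambda_{1/2}}\Big)z_{1/2}.
\]
Both factors lie in $[0,1]$, because $\Lambda_0 \ge 2$ for $J \ge 1$ and
$\Lambda_{1/2} \ge 3$ for $J \ge 3/2$.
This settles $\lambda = 1$ and $3/2$.

For $J \ge 2$, use Eq.~(\ref{eq:rec}) at $\lambda = 1$, together with
$\Lambda_0(z_1-z_0) \ge -3z_0/2$ and $\Lambda_1 \ge 4$:
\[
z_2 \ge \Big(1-\frac{3}{\Lambda_1}\Big)z_1-\frac{3z_0}{2\Lambda_1}
\ge \gamma z_0, \qquad
\gamma = \Big(1-\frac{3}{\Lambda_1}\Big)\Big(1-\frac{3}{2\Lambda_0}\Big)
-\frac{3}{2\Lambda_1}.
\]
For $J \ge 3$ we have $\Lambda_0 \ge 12$ and $\Lambda_1 \ge 10$, so
$0 < \gamma < 1$ and $z_2 \ge -\delta$.
For $J = 2$ we have $\gamma = -3/16$, and $z_0 \le 1/3$ gives
$z_2 \ge -1/16 > -\delta$.

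This proves Eq.~(\ref{eq:mean}).
Equality holds for a two-body decay with $J = 1$ and $\lambda = m = 0$.
The restriction to parton helicities is needed, since
$\kappa^3_{33} = 3003\pi/16384 < 3\pi/16$.

\subsubsection{The threshold and the classical limit}

Let $\mathcal F$ be the set of functions~(\ref{eq:f}) as $\mu$ runs over
all probability measures.
It is compact in the uniform norm, because the measures are weakly compact
and the functions are uniformly Lipschitz.

Fix $J$ and $x < \pi/4$.
Each $f \in \mathcal F$ has average $\pi/4$, so $\{f > x\}$ is open and
not empty.
The density $\rho_\lambda$ is a non-zero polynomial on the sphere, so it
gives this set positive probability.
That probability is lower semicontinuous in $(f,\tau)$ by Fatou's lemma.
It therefore has a positive minimum, and $A_J(x) > 0$.

Now take any sequence of choices of $(J,\lambda,\tau,f)$ with
$J \to \infty$.
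Write $\rho_J$ for the density~(\ref{eq:rho}) with the same $\tau$ and
projection $J$.
On a subsequence, $f$ converges uniformly to some
$f_\infty \in \mathcal F$, and $\rho_J\,d\vec b$ converges weakly to a
probability measure $\nu$.
For a spherical harmonic $Y$ of degree $L \le 2J$, the Wigner--Eckart
theorem gives
\[
\int Y\rho_\lambda\, d\vec b =
\frac{\langle J\lambda\,L0|J\lambda\rangle}{\langle JJ\,L0|JJ\rangle}
\int Y\rho_J\, d\vec b .
\]
At fixed $L$, the coefficient $\langle Jm\,L0|Jm\rangle$ tends to $P_L(c)$
when $J \to \infty$ with $m/J \to c$~\cite{Edmonds}.
The ratio above therefore tends to $P_L(0)$.
By the addition theorem, $P_L(0)\,Y(\vec e)$ is the average of $Y$ over
the great circle perpendicular to $\vec e$.
Thus $\rho_\lambda\,d\vec b$ converges weakly to a mixture of uniform
great circles, with axes distributed as $\nu$.

For $x' > x$, the open set $\{f_\infty > x'\}$ is eventually contained in
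$\{f > x\}$.
By Result~1 its measure in the mixture is at least $\Arot(x')$.
Letting $x'$ decrease to $x$ gives $\liminf A_J(x) \ge \Arot(x)$.

Conversely, choose $\tau = |JJ\rangle\langle JJ|$ about a fixed axis.
Then $\nu$ is a point mass and the limit is a single great circle.
Use one of the finite decays from the proof of Result~1.
The closed set $\{f \ge x\}$ has measure at most $\Arot(x')$ on that
circle, where $x' < \min(x,2/\pi)$ is arbitrary.
Hence $\limsup A_J(x) \le \Arot(x)$, which completes the proof of
Result~3.

\subsection{Model-independent limits at 13 TeV}

Table~\ref{tab1} collects the three bounds.
Write $x_A$ for the value of $x$ at which a given bound equals $A$.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
State & $A = 1/2$ & $A = 1/3$ & $A = 1/10$ & Exact threshold\\\hline
Non-rotating, Eq.~(\ref{eq:Aiso}) & 1.374 & 1.310 & 1.276 & $4/\pi$\\
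Rotating, Eq.~(\ref{eq:Arot})     & 1.786 & 1.625 & 1.573 & $\pi/2$\\
Any spin, Eq.~(\ref{eq:Aq})       & 5.615 & 2.608 & 1.841 & $\pi/2$\\\hline
\end{tabular}
\end{center}
\caption{Values of $Q/S = 1/x_A$, rounded up, that guarantee an acceptance
$A$ for every decay.
The rotating row is optimal.
Below the threshold in the last column, no positive acceptance can be
guaranteed.
The threshold in the last row comes from Result~3(b).}
\label{tab1}
\end{table}

A real search counts only objects with $|\eta| < \eta_0$ and
$\pT > p_0$.
These cuts can also be handled without a model.
Suppose that every particle with rest-frame $\sin\theta > s_0$ passes
them.
Let $w$ be the weight of the flow that fails, and let $HQ$ be the sum of
\pT{} over the particles that pass.
Then $f \le H+s_0w$ and $H \le 1-w$, so $f \le s_0+(1-s_0)H$.
All the acceptance bounds therefore survive with the replacement
\begin{equation}
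x \to s_0+(1-s_0)\,x .
\label{eq:fid}
\end{equation}

ATLAS has published a 95\% CL limit of 1.33~fb for events with
$\HT > 5.8\TeV$ and at least three jets.
Here \HT{} is the sum of \pT{} over jets with $\pT > 50$~GeV and
$|\eta| < 2.8$ (Table~6 of Ref.~\cite{ATLAS15}).
The rapidity of the state is at most $\ln(\sqrt s/M)$ in magnitude.
A massless particle thus passes the $\eta$ cut if
$\sin\theta > 2e^{-2.8}\sqrt s/M$, and we may take $s_0 = 1.6\TeV/M$.
It then also passes the \pT{} cut if $|\vec p_i| \ge M/32$.
I count in $Q$ the massless jet-forming particles above this momentum.
By Eq.~(\ref{eq:fid}), the acceptance is at least $A$ for all $M \ge M_0$
provided that $\xi M_0 > 5.8\TeV$ and
\begin{equation}
\Big(1-\frac{1.6\TeV}{M_0}\Big)\Big(1-\frac{5.8\TeV}{\xi M_0}\Big)
\ge 1-x_A .
\label{eq:atlas}
\end{equation}

Table~\ref{tab2} gives the resulting limits for $\xi = 1$.
For example, non-rotating states above 8.7\TeV{} have
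$\sigma B\varepsilon < 2.7$~fb, whatever their decay spectrum.
If up to a tenth of the energy goes uncounted, the same limit holds above
9.6\TeV.
All the entries come from the formulae above, with no simulation.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Upper limit on & \multicolumn{3}{c|}{$M_0$ [TeV]}\\\cline{2-4}
$\sigma(M \ge M_0)\,B\,\varepsilon$ & Non-rotating & Rotating & Any spin\\
\hline
2.7 fb  & 8.7 (8.0) & 11.9 (10.4) & --\\
4.0 fb  & 8.3 (7.6) & 10.6 (9.5)  & --\\
13.3 fb & 8.0 (7.4) & 10.3 (9.2)  & 12.3 (10.7)\\\hline
\end{tabular}
\end{center}
\caption{95\% CL limits in mass at $\sqrt s = 13\TeV$, for $\xi = 1$.
The rows correspond to $A = 1/2$, $1/3$ and $1/10$.
The masses in parentheses ignore the jet $\eta$ and \pT{} cuts.
A dash means that $M_0$ would exceed $\sqrt s$.}
\label{tab2}
\end{table}

\section{What has to be assumed}

Two of the assumptions cannot simply be dropped.
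First, a state that decays invisibly escapes any \sumpT{} search, so a
limit must refer to a visible fraction $\xi$.
Second, a coherent sum of arbitrarily many partial waves can send all the
energy along the beam, so the angular distribution must be restricted in
some way.
Coherence among finitely many waves is allowed.
The density of $\vec b$ is then a polynomial of bounded degree, and the
compactness argument for Result~3(b) still gives a positive acceptance for
$x < \pi/4$.

The bounds are kinematic, and treat the state as having no transverse
momentum.
Recoil, jet clustering, detector response and the multiplicity requirement
remain in $\varepsilon$, which I have not bounded.
In particular, a three-jet requirement is inefficient for two-body decays,
for which a dijet search should be used.
The limits also inherit the background estimate of the experiment.

\section{Discussion}

Ref.~\cite{Gingrich} suggested that a limit in \sumpT{} can be used as a
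conservative limit in mass, because $\sumpT < M$.
As a statement about cross sections this does not hold.
The inequality gives $\sigma(\sumpT > S) \le \sigma(M > S)$, and an upper
limit on the left side does not bound the right side.
By Result~1, a rotating state with any mass below $\pi S/2$ can be
produced copiously, decay visibly and never pass the cut.
Above that mass Eq.~(\ref{eq:convert}) applies.
No smaller conversion factor is possible for an ideal cut, because a
narrow state with the extremal decay saturates it.

I have not used the larger data sample of Ref.~\cite{CMS26}, because that
analysis requires a transverse sphericity above 0.1.
A rotating state that emits in its equatorial plane produces an event in a
plane containing the beam.
At parton level its transverse sphericity is zero, whatever its mass or
multiplicity.
A limit published without shape or multiplicity requirements would avoid
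this gap, and could be inserted directly into Eq.~(\ref{eq:convert}).

The present results do not raise the benchmark exclusions of
Refs.~\cite{CMS26,ATLAS26}, which are stronger for the decays they assume.
They give limits that remain valid when those assumptions fail.
To obtain a bound on \MD, one compares Table~\ref{tab2} with a production
cross section folded with parton densities.
No decay generator is needed for the acceptance.
The exact worst-case acceptance at fixed finite spin, including spin zero,
remains to be found.

\section{Summary}

A limit on the visible cross section above a \sumpT{} cut can be converted
into a limit in mass with no model for the kinematics of the decay and no
loss of confidence level.
For rotating black holes and string balls, Eq.~(\ref{eq:Arot}) gives the
optimal conversion.
For an ideal cut and fully visible decays, it costs at most a factor of
two once $M \ge (1+\pi/4)S$.
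For non-rotating states the same is true once $M \ge 1.374\,S$.
Quantum states of every spin have a mean \sumpT{} of at least $3\pi M/16$,
and a limit valid for all spins at once exists exactly when $M > \pi S/2$.

\end{document}
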